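\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\dv}{\operatorname{div}_h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vl}{v^{\mathrm{lin}}}

\title[Norm inflation for the primitive equations]{Norm inflation and sharp loss of regularity for the viscous primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

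\begin{document}

\begin{abstract}
We study the three-dimensional primitive equations with full viscosity.
They are globally well-posed in $H^1$ by the theorem of Cao and Titi, whereas their scaling-critical Sobolev space is $H^{1/2}$.
We show that $H^1$ is the true threshold: norm inflation occurs in $H^s$ for all $s<1$, $s\neq 0$, and in every Besov space $B^s_{p,q}$ with $s<2/p$ other than $L^2$.
For $0<s<1$ we also determine how much regularity is lost.
Every weak solution with $H^s$ data has bounded time averages in $H^{s(1+s)/2}$ up to the initial time, and for generic data this exponent cannot be raised.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem for the viscous primitive equations of the ocean and the atmosphere:
\begin{equation}\label{PE}
\left\{
\begin{aligned}
&\p_tv+v\cdot\nabla_hv+w\,\p_zv-\Delta v+f_0v^\perp+\nabla_h\Pi=0,\\
&\p_z\Pi=0,\qquad \dv v+\p_zw=0,\qquad v|_{t=0}=v_0 .
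\end{aligned}
\right.
\end{equation}
Here $(x,z)\in\T^2\times\T$ with $\T=\R/2\pi\Z$, the operators $\nabla_h$ and $\dv$ act in $x$, and $\nabla,\Delta$ act in all three variables.
The unknowns are the horizontal velocity $v\in\R^2$, the vertical velocity $w$ and the pressure $\Pi$.
The Coriolis parameter $f_0\in\R$ is fixed.
We take $v$ even and $w$ odd in $z$, which amounts to working in the channel $\T^2\times(0,\pi)$ with impermeable stress-free walls.
Then
\[
w=w[v]:=-\int_0^z\dv v\,dz',
\]
and the phase space is
\[
\cH:=\Big\{v\in L^2(\T^3;\R^2)\ \Big|\ v\text{ is even in }z,\ \dv\int_\T v\,dz=0\Big\}.
\]
By the theorem of Cao and Titi \cite{CT07}, each $v_0\in H^1\cap\cH$ generates a unique global solution in $C_tH^1\cap L^2_{t,\mathrm{loc}}H^2$.
This solution is smooth on $[0,\infty)\times\T^3$ when $v_0$ is smooth; see \cite{PW05,LT17} for the periodic setting.

Our purpose is to decide whether the regularity $H^1$ can be lowered.
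We say that \emph{norm inflation} occurs in a space $X$ if, given any $\phi\in C^\infty\cap\cH$ and $\delta>0$, one can find a smooth solution $v$ of \eqref{PE} and a time $T$ with
\[
\|v(0)-\phi\|_X<\delta,\qquad 0<T<\delta,\qquad \|v(T)\|_X>\delta^{-1}.
\]
In that case the solution map is discontinuous in $X$, and not even locally bounded, at every smooth datum.

For $f_0=0$ the equations have the Navier--Stokes scaling $v\mapsto\mu v(\mu^2t,\mu x,\mu z)$.
The critical regularity in the Besov scale $B^s_{p,q}$ is thus $s=\frac3p-1$, and the critical Sobolev space is $H^{1/2}$, where the Navier--Stokes equations are locally well-posed \cite{FK64}.
For \eqref{PE}, on the other hand, the known well-posedness results in this scale stop at $s=\frac2p$.
Our first theorem shows that they have to.

\begin{thm}\label{thm:NI}
Norm inflation occurs for \eqref{PE} in the following spaces:
\begin{enumerate}
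\item[(i)] $B^s_{p,q}(\T^3)$ with $1\le p,q\le\infty$, $s<\frac2p$ and $(s,p,q)\neq(0,2,2)$.
\item[(ii)] $H^{s,p}(\T^3)$ with $1<p<\infty$, $s<\frac2p$ and $s\neq0$.
\end{enumerate}
In particular, it occurs in $H^s(\T^3)$ for all $s<1$, $s\neq0$.
\end{thm}

The exception $B^0_{2,2}=L^2$ is forced by the energy inequality.

Let us compare this with earlier work.
Global weak solutions with $L^2$ data go back to Lions, Temam, and Wang \cite{LTW92}.
Local strong solutions with $H^1$ data were constructed in \cite{GMR01}, and shown to be global in \cite{CT07,Ko06,KZ07} under various boundary conditions.
Hieber and Kashiwabara \cite{HK16} took up the problem of reducing the differentiability of the data, and obtained global well-posedness in $H^{2/p,p}$.
Giga, Gries, Hieber, Hussein, and Kashiwabara \cite{GGHHK20} extended this to $B^{2/p}_{p,q}$ with $1<p,q<\infty$ and $\frac1p+\frac1q\le1$.
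They suggested that these are the largest admissible spaces in the $L^q$--$L^p$ framework.
For $p>1$ these spaces are strictly subcritical for the scaling; see the discussion in \cite[Section~1.2]{Ag23}.
A scaling-invariant result is available in the anisotropic space $L^\infty_xL^1_z$ \cite{GGHHK21}.
To our knowledge it was open whether well-posedness holds anywhere in the gap $\frac3p-1\le s<\frac2p$, and in particular whether the Fujita--Kato theorem has a counterpart for \eqref{PE}.

Ill-posedness is known when the viscosity is absent or too weak \cite{Re09,ILT21,ALT25}, where it comes from linearly unstable shear flows.
With full viscosity, the negative results we know of concern uniqueness.%
\footnote{The ill-posedness result of \cite{SC15} is for a non-hydrostatic system that goes by the same name.}
Non-unique generalized weak solutions were found in \cite{BMT23}, and non-unique Leray--Hopf solutions very recently in \cite{LLTW26,NU26}.
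Li, Liu, Titi, and Wang \cite{LLTW26} also announce uniqueness for a class of data that contains $L^4_xL^2_z$, and hence $H^{1/2}$.
For $\frac12\le s<1$, Theorem~\ref{thm:NI} therefore describes a different phenomenon.
For the Navier--Stokes equations, norm inflation has been proved at the critical scaling \cite{BP08} and below it \cite{Lu25}, while here it occurs above the scaling as well.

\begin{rem}
(i) The perturbations we use are supported away from the walls.
As a result, inflation at the zero datum also holds in bounded cylinders and under no-slip conditions; see Proposition~\ref{prop:bc}.

(ii) A solution of \eqref{PE} solves the system with temperature, in the absence of heat sources, if the temperature is set to zero.
So the examples apply to that system too.

(iii) We make no claim about the spaces $L^p$ with $p\neq2$.
\end{rem}

Since $H^s$ bounds are not propagated for $0<s<1$, one may ask what is left of them.
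For the heat equation with $H^s$ data, the energy dissipated up to time $T$ is $O(T^s)$.
Our second theorem gives the exact replacement of the exponent $s$.
Weak solutions are understood in the Leray--Hopf sense (Definition~\ref{defn:weak}), and they need not be unique.

\begin{thm}\label{thm:loss}
Let $0<s<1$ and
\[
\sigma_s:=\frac{s(1+s)}{2}<s .
\]
\begin{enumerate}
\item[(i)] For each $L>0$ there is $C=C(s,L,f_0)$ such that every weak solution with $\|v_0\|_{H^s}\le L$ satisfies, for all $T>0$,
\[
\|v(T)-v_0\|_{L^2}^2+\int_0^T\|\nabla v\|_{L^2}^2\,dt\le CT^{\sigma_s},\qquad
\frac1T\int_0^T\|v\|_{H^{\sigma_s}}^2\,dt\le C .
\]
\item[(ii)] There is a dense $G_\delta$ subset $\mathcal G$ of $H^s\cap\cH$ such that, for every weak solution with $v_0\in\mathcal G$ and every $\sigma>\sigma_s$, each of
\[
T^{-\sigma}\|v(T)-v_0\|_{L^2}^2,\qquad T^{-\sigma}\int_0^T\|\nabla v\|_{L^2}^2\,dt,\qquad \frac1T\int_0^T\|v\|_{H^\sigma}^2\,dt
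\]
has upper limit $+\infty$ as $T\to0$.
\end{enumerate}
\end{thm}

In particular, for a generic datum in $H^s\cap\cH$ there is no weak solution in $L^\infty(0,T;H^s)$, however small $T>0$ is.
Note that the $H^{\sigma_s}$ bound in (i) is an average in time; we do not prove a pointwise one.

The paper is laid out as follows.
Section~\ref{sec:strategy} describes the mechanism and the origin of the exponents.
Theorems~\ref{thm:NI} and~\ref{thm:loss} are proved in Sections~\ref{sec:NI} and~\ref{sec:loss}.
Appendix~\ref{sec:bc} treats other boundary conditions.

\section{Strategy for proof}\label{sec:strategy}

The discussion in this section is informal.
Only the system \eqref{cell} will be used later.

The vertical velocity is obtained from $v$ by one horizontal derivative and one vertical integration.
It is therefore much larger than $v$ if $v$ oscillates only horizontally, and it is felt at heights where $v$ itself vanishes.
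Let $1\ll M\ll N$.
In a vertical column of width $M^{-1}$, consider a wave $V^1$ of amplitude $A$, horizontal frequency $N$ and vertical frequency $O(1)$.
Its vertical velocity has size $AN$ and survives for a time $N^{-2}$, so it moves the fluid up and down by $A/N$.
In the same column we place a second wave $V^2$ of vertical frequency $M$.
This wave is deformed at order one when
\[
A=N/M .
\]
In the variables $\tau=N^2t$ and $X=Nx_1$, the profiles $a$ and $\psi$ of the two waves obey
\begin{equation}\label{cell}
\p_\tau a=\p_X^2a,\qquad \p_\tau\psi=\p_X^2\psi+i(\p_Xa)\psi,\qquad (\tau,X)\in[0,1]\times\T .
\end{equation}
The $B^s_{p,q}$ norm of $V^1$ is about $N^{1+s}M^{-1-2/p}$, which can be small for some $M\ll N$ precisely when $s<\frac2p$.
We give $V^2$ the larger amplitude $KA$, $K\gg1$.
For $s>0$, inflation results from the transfer of $V^2$ to the frequency $N$.
Growth of a passive component in a shear is familiar from the Euler equations \cite{BT10}, and transport of a nearly passive component also drives the inflation in \cite{Lu25}.
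For $s<0$ we use the reverse transfer, detected by the first nonlinear term on a shrinking time interval.
This is the technique developed for Schr\"odinger equations in \cite{BT06,IO15,Ki19}, and applied around general data in \cite{Oh17}.
For $s=0$ we use that \eqref{cell} can multiply $\psi$ by an almost arbitrary function of modulus one.
Such multipliers are uniformly bounded on $B^0_{p,q}$ only when $p=q=2$.

The approximation is justified by the relative energy inequality, at the price of a factor $e^{CK^2}$.
This is enough for Theorem~\ref{thm:NI}, where $K$ is fixed before $N\to\infty$.

In $H^s$ the extreme choice is $M=N^{(1+s)/2}$, with both waves of unit norm.
It sends the energy $M^{-2s}=N^{-2\sigma_s}$ to the frequency $N$, which explains the exponent in Theorem~\ref{thm:loss}.
Now $K$ is a power of $N$, and the factor $e^{CK^2}$ is useless.
We avoid it by showing that for short times the \emph{vertical} velocity of any weak solution is close to that of the heat flow, even though $v$ itself is not (Lemma~\ref{lem:w}).
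This one estimate yields both halves of Theorem~\ref{thm:loss}.
The other ingredients are a splitting of the datum in the energy inequality, as in \cite{Ba18}, and a Baire argument, as in \cite{ST20}.

\section{Proof of Theorem~\ref{thm:NI}}\label{sec:NI}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\T^3)$, and $L^r_T$ for $L^r(0,T)$.
In mixed norms such as $L^4_{T,x}L^2_z$, the rightmost norm is taken first.
All constants may depend on $f_0$.

\begin{defn}\label{defn:weak}
A \emph{weak solution} is a function $v\in C_w([0,\infty);\cH)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$ with $v(0)=v_0$ such that, for all $t>0$,
\begin{equation}\label{energy}
\|v(t)\|^2+2\int_0^t\|\nabla v\|^2\,dt'\le\|v_0\|^2
\end{equation}
and, with $u:=(v,w[v])$,
\begin{equation}\label{weak}
\ip{v}{\varphi}\Big|_0^t=\int_0^t\Big(\ip{v}{\p_t\varphi+u\cdot\nabla\varphi}-\ip{\nabla v}{\nabla\varphi}-f_0\ip{v^\perp}{\varphi}\Big)dt'
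\end{equation}
for all $\varphi\in C^\infty([0,t]\times\T^3)$ taking values in $\cH$.
\end{defn}

Let $f_k$ denote the $k$-th Fourier coefficient of $f$ in $z$, and set
\[
\|f\|_{E_T}:=\sup_{0\le t\le T}\|f(t)\|+\|\nabla f\|_{L^2_TL^2},\qquad
\|f\|_{Z_T}:=\sum_{k\in\Z}\|f_k\|_{L^2_{T,x}} .
\]
The $Z_T$ norm controls $L^2_{T,x}L^\infty_z$.
If $f$ takes values in $\cH$, then $w[f]_0=0$ and $w[f]_k=\frac ik\dv f_k$ for $k\ne0$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{wZ}
\|w[f]\|_{L^2_xL^\infty_z}\lec\|\dv f\|,\qquad
\sum_{|k|\ge\Lambda}\|w[f]_k\|_{L^2_{T,x}}\lec\Lambda^{-\frac12}\|\dv f\|_{L^2_TL^2}
\end{equation}
for $\Lambda\ge1$.
The case $\Lambda=1$ is a bound for $\|w[f]\|_{Z_T}$.

\begin{lem}\label{lem:rel}
Let $v$ be a weak solution, let $V\in C^\infty([0,T]\times\T^3)$ take values in $\cH$, and let $\Pi\in C^\infty([0,T]\times\T^2)$.
Put
\begin{gather*}
R:=\p_tV+V\cdot\nabla_hV+w[V]\p_zV-\Delta V+f_0V^\perp+\nabla_h\Pi,\\
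\eta:=\|v_0-V(0)\|+\|R\|_{L^1_TL^2},\quad
\lambda:=\|\nabla_hV\|_{L^1_TL^\infty},\quad
\kappa:=\|\p_zV\|_{L^2_TL^\infty_xL^2_z}.
\end{gather*}
Then, with an absolute constant $C$,
\begin{align}
\|v-V\|_{E_T}&\le Ce^{C(\lambda+\kappa^2)}\eta,\label{rel1}\\
\|v-V\|_{E_T}&\le Ce^{C\lambda}\big(\eta+\kappa\|w[v]-w[V]\|_{Z_T}\big).\label{rel2}
\end{align}
\end{lem}

\begin{proof}
Let $r=v-V$.
Expand $\|r\|^2$, and use \eqref{energy} for $\|v\|^2$ and \eqref{weak} with $\varphi=V$ for the cross term.
We have $\ip{V}{u\cdot\nabla V}=0$ since $u$ is divergence free, and $\ip{\nabla_h\Pi}{r}=0$ since $r\in\cH$.
This gives
\[
\|r(t)\|^2+2\int_0^t\|\nabla r\|^2\le\|r(0)\|^2-2\int_0^t\ip{R+r\cdot\nabla_hV+w[r]\p_zV}{r}.
\]
The term with $R$ is at most $2\eta\|r\|_{E_T}$, and $|\ip{r\cdot\nabla_hV}{r}|\le\|\nabla_hV\|_{L^\infty}\|r\|^2$.
Moreover,
\[
|\ip{w[r]\p_zV}{r}|\le\|w[r]\|_{L^2_xL^\infty_z}\|\p_zV\|_{L^\infty_xL^2_z}\|r\| .
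\]
By \eqref{wZ}, the right side is at most $\frac12\|\nabla r\|^2+C\|\p_zV\|_{L^\infty_xL^2_z}^2\|r\|^2$.
Alternatively, its time integral is at most $\kappa\|w[r]\|_{Z_T}\|r\|_{E_T}$.
Gronwall's and Young's inequalities lead to \eqref{rel1} from the first bound and to \eqref{rel2} from the second.
\end{proof}

We now build the approximate solution.
By a \emph{cell solution} we mean a smooth solution $(a,\psi)$ of \eqref{cell} for which $a(0)$ is a real trigonometric polynomial of mean zero and $\psi(0)$ is a complex trigonometric polynomial.
Such initial values determine a unique cell solution, since both equations are linear once they are solved in turn.

Let $D\subset\R^2$ be the open unit disc.
Fix real functions $\chi,\tilde\chi\in C_c^\infty(D\times(0,\pi))$ with $\chi\not\equiv0$ and $\tilde\chi=1$ near the support of $\chi$.
Let $N$ be a positive integer, and let
\[
1\le M\le N,\qquad K\ge1,\qquad A:=N/M .
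\]
For $0\le t\le N^{-2}$, $x\in(-\pi,\pi)^2$ and $0<z<\pi$, define
\begin{equation}\label{V12}
\begin{split}
V^1&:=A\,\p_z\big[\tilde\chi(Mx,z)\,a(N^2t,Nx_1)\big]e_1,\\
V^2&:=KAM^{-1}\,\p_z\im\big[\chi(Mx,z)\,\psi(N^2t,Nx_1)e^{iMz}\big]e_2 .
\end{split}
\end{equation}
For $\theta\in C^\infty(\T;\mathbb C)$ we also set
\[
h[\theta]:=\chi(Mx,z)\re\big[\theta(Nx_1)e^{iMz}\big]e_2 .
\]
All three fields are extended evenly in $z$ and periodically.
They are supported in the column $\{|x|\le M^{-1}\}$, which has measure $O(M^{-2})$.
The fields $V^1,V^2$ have zero vertical mean, so they belong to $\cH$.
We have
\begin{equation}\label{V2h}
\|h[\theta]\|\lec M^{-1}\|\theta\|_{L^\infty},\qquad
\big\|V^2(t)-KA\,h[\psi(N^2t)]\big\|\lec KAM^{-2}.
\end{equation}
Moreover, with $c_0:=\frac1{2\pi}\|\chi\|_{L^2}^2$,
\begin{equation}\label{avg}
M^2\ip{h[\theta_1]}{h[\theta_2]}\to c_0\re\int_\T\theta_1\overline{\theta_2}\,dX\qquad\text{as }M\to\infty,\ N/M\to\infty .
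\end{equation}
To see this, expand the product of the real parts, substitute $y=Mx$, and apply the Riemann--Lebesgue lemma in $z$ and in $y_1$.

\begin{lem}\label{lem:app}
Let $(U,\Pi)$ be the smooth solution of \eqref{PE} with datum $\phi\in C^\infty\cap\cH$.
Put $V:=U+V^1+V^2$, $v_0:=V(0)$ and $T=N^{-2}$.
Then the quantities in Lemma~\ref{lem:rel} satisfy
\[
\eta\lec\frac{KA}{M}\Big(\frac MN+\frac1M+\frac KN\Big),\qquad \lambda\lec\frac KM,\qquad\kappa\lec K,
\]
with constants independent of $K,M,N$.
\end{lem}

\begin{proof}
We have $|\nabla_hV|\lec KAN$ and $|\p_zV|\lec KAM$, which give the bounds on $\lambda$ and $\kappa$.
For $0<z<\pi$, \eqref{V12} yields
\[
w[V^1]=-A\,\p_{x_1}\big[\tilde\chi a\big]=O(AN),\quad
w[V^2]=-KAM^{-1}\p_{x_2}\im\big[\chi\psi e^{iMz}\big]=O(KA).
\]
Both $V^2$ and $w[V^2]$ are supported in the support of $\chi(Mx,z)$.
Near that set $V^1=0$ and $w[V^1]=-N^2M^{-1}\p_Xa$.
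Hence $w[V^1]\p_zV^2$ is the only interaction between $V^1$ and $V^2$.

By the first equation in \eqref{cell},
\begin{equation}\label{heatV1}
(\p_t-\Delta)V^1=O(ANM).
\end{equation}
The principal part of $(\p_t-\Delta+w[V^1]\p_z)V^2$ is
\[
KAN^2\,h\big[\p_\tau\psi-\p_X^2\psi-i(\p_Xa)\psi\big]=0,
\]
and the remaining part is $O(KANM+KAN^2M^{-1})$.
The self-interaction of $V^1$ is $O(A^2N)=O(AN^2M^{-1})$.
Since $V^2$ points in the direction $e_2$, its self-interaction contains no $x_1$-derivative and is $O(K^2A^2M)$.
The interactions with $U$ and the Coriolis terms of $V^1,V^2$ are $O(KAN)$.
Altogether,
\[
|R|\lec KAN^2\Big(\frac MN+\frac1M+\frac KN\Big),
\]
and $R$ is supported in the column.
Integrating gives the bound on $\eta$.
\end{proof}

Let $v$ be the smooth solution with datum $V(0)$.
If $K$ and the cell solution are fixed and $M,N/M\to\infty$, then \eqref{rel1} shows that $\|v-V\|_{E_T}=o(KA/M)$.
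By \eqref{V2h} and \eqref{avg}, it follows that for fixed $\theta$ and $\tau_0\in(0,1]$,
\begin{equation}\label{limit}
\frac{M^2}{KA}\ip{(v-U)(\tau_0N^{-2})}{h[\theta]}\to c_0\re\int_\T\psi(\tau_0)\overline\theta\,dX .
\end{equation}

We next estimate Besov norms.
Fix a smooth radial function $m$ equal to $1$ for $|\xi|\le\frac54$ and to $0$ for $|\xi|\ge\frac74$.
On $\T^3$ or $\T$, let $P_1=m(-i\nabla)$ and $P_\nu=m(-i\nabla/\nu)-m(-2i\nabla/\nu)$ for $\nu=2,4,\dots$, and put $\|f\|_{B^s_{p,q}}:=\big\|\nu^s\|P_\nu f\|_{L^p}\big\|_{\ell^q_\nu}$.

\begin{lem}\label{lem:besov}
Let $\zeta\in C_c^\infty(D\times(0,\pi))$, $j\in\{0,1\}$, $F:=\zeta(Mx,z)e^{ijMz}$ and $1\le p,q\le\infty$.
The following hold with $C=C(\zeta,s)$.
\begin{enumerate}
\item[(i)] If $s>0$, then $\|F\|_{B^s_{p,q}}\le CM^{s-2/p}$.
\item[(ii)] Let $s\in\R$, $\gamma>0$, and let $\theta$ be a trigonometric polynomial of mean zero.
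If $N$ is sufficiently large and $M\le N^{1-\gamma}$, then
\[
\|F\,\theta(Nx_1)\|_{B^s_{p,q}}\le CN^sM^{-2/p}\|\theta\|_{B^s_{p,q}(\T)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|\p^\alpha F\|_{L^p}\lec_\alpha M^{|\alpha|-2/p}$, we have $\|P_\nu F\|_{L^p}\lec_l M^{-2/p}\min\{1,(M/\nu)^l\}$ for every $l$.
This proves (i).

For (ii), let $F':=m(-100i\nabla/N)F$.
As $M\le N^{1-\gamma}$, every $C^k$ norm of $F-F'$ is $O(N^{-l})$ for all $l$.
We may therefore pass between $F$ and $F'$ at negligible cost.
In the finite sum $F'\theta(Nx_1)=\sum_\nu F'\,(P_\nu\theta)(Nx_1)$, the term of index $\nu$ has spectrum in $\{\nu N/2\le|\xi|\le2\nu N\}$.
Finally,
\[
\|F\,(P_\nu\theta)(Nx_1)\|_{L^p}\le CM^{-2/p}\|P_\nu\theta\|_{L^p(\T)},
\]
because $F$ is bounded and supported in $\{|x|\le M^{-1}\}$, and $M\le N$.
\end{proof}

The last lemma is needed only for $s=0$.

\begin{lem}\label{lem:zero}
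Let $1\le p<\infty$, $1\le q\le\infty$ and $(p,q)\ne(2,2)$.
For each $\Gamma>0$ there are a cell solution, a time $\tau_0\in(0,1]$ and a trigonometric polynomial $\theta$ such that $\psi(0)$ and $\theta$ have mean zero and
\[
\|\psi(0)\|_{B^0_{p,q}(\T)}=\|\theta\|_{B^0_{p',q'}(\T)}=1,\qquad \re\int_\T\psi(\tau_0)\overline\theta\,dX>\Gamma .
\]
\end{lem}

\begin{proof}
Suppose that this fails for some $\Gamma$.
Let $\psi_0,\theta,\Phi$ be trigonometric polynomials of mean zero, with $\Phi$ real.
Take the cell solution with $\p_Xa(0)=\Phi/\tau_0$ and $\psi(0)=\psi_0$.
The functions $\Phi_\tau:=\int_0^\tau\p_Xa\,d\tau'$ are bounded in $C^2$ uniformly for $0\le\tau\le\tau_0\le1$, and $\Phi_{\tau_0}\to\Phi$ uniformly as $\tau_0\to0$.
On $[0,\tau_0]$ the function $e^{i\Phi_\tau}\psi_0$ thus solves the equation for $\psi$ up to an error $O(1)$.
Since $a$ is real, that equation does not increase the $L^2$ norm, and so $\psi(\tau_0)\to e^{i\Phi}\psi_0$ in $L^2$ as $\tau_0\to0$.
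Hence
\[
\re\int_\T e^{i\Phi}\psi_0\overline\theta\,dX\le\Gamma\|\psi_0\|_{B^0_{p,q}}\|\theta\|_{B^0_{p',q'}} .
\]
A constant phase can be absorbed in $\theta$, so $\Phi$ need not have mean zero.
Every bounded measurable real function is an almost everywhere limit of real trigonometric polynomials.
Therefore
\begin{equation}\label{lattice}
\int_\T|\psi_0||\theta|\,dX\le\Gamma\|\psi_0\|_{B^0_{p,q}}\|\theta\|_{B^0_{p',q'}} .
\end{equation}

If $g$ is any trigonometric polynomial and $j$ is large, then $e^{i2^jX}g$ has mean zero and only one nonzero dyadic block.
Insert such functions in \eqref{lattice}, first for $\theta$ and then for $\psi_0$.
By duality we obtain
\begin{equation}\label{emb}
\|f\|_{L^p}\le\Gamma\|f\|_{B^0_{p,q}},\qquad\|f\|_{L^{p'}}\le\Gamma\|f\|_{B^0_{p',q'}}
\end{equation}
for all trigonometric polynomials $f$ of mean zero.

The lacunary sum $f=\sum_{j=1}^Je^{i2^jX}$ has $\|f\|_{L^1}\gec J^{1/2}$, and its Besov norms in \eqref{emb} are comparable to $J^{1/q}$ and $J^{1/q'}$.
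This forces $q=2$.
Then $r:=\min\{p,p'\}<2$, and $\|f\|_{L^r}\le\Gamma\|f\|_{B^0_{r,2}}$.
Let $g_j$ be the kernel of $P_{2^j}$, normalized in $L^r$.
Since $g_j\to0$ almost everywhere, the Brezis--Lieb lemma gives $\|f+g_j\|_{L^r}^r\to\|f\|_{L^r}^r+1$ for each $f\in L^r$.
We can thus choose $1\le j_1<\dots<j_J$ so that $f=\sum_lg_{j_l}$ has $\|f\|_{L^r}^r\ge J/2$, while $\|f\|_{B^0_{r,2}}\lec J^{1/2}$.
For large $J$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NI}]
Let $v$ be the solution with datum $v_0=\phi+V^1(0)+V^2(0)$, and put $T_N:=\tau_0N^{-2}$.
Since $U(T_N)$ is bounded in every Besov space, it suffices to make $v_0-\phi$ small and $(v-U)(T_N)$ large.
In each case below, $M$ is a constant times a power of $N$ with exponent in $(0,1)$, and $N$ is taken large after all other parameters are fixed.
Thus \eqref{limit} and Lemma~\ref{lem:besov} apply.
Upper bounds for the data come from Lemma~\ref{lem:besov}.
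Lower bounds come from \eqref{limit}, the inequality
\[
|\ip{f}{h[\theta]}|\lec\|f\|_{B^s_{p,q}}\|h[\theta]\|_{B^{-s}_{p',q'}},
\]
and Lemma~\ref{lem:besov} applied to $h[\theta]$.
Below, the implicit constants are independent of $\e$, $K$, $\Gamma$ and $N$.

\underline{Case 1}: $0<s<\frac2p$.

Take $a=e^{-\tau}\sin X$, $\psi(0)=1$ and $\theta=i\cos X$.
Then
\begin{equation}\label{taylor}
\psi(\tau,X)=1+i\tau\cos X+O(\tau^2),
\end{equation}
so the limit in \eqref{limit} is positive for a small fixed $\tau_0$.
Given $\e\in(0,1)$, let $K=\e^{-2}$ and define $M$ by
\begin{equation}\label{defM}
AN^sM^{-2/p}=N^{1+s}M^{-1-2/p}=\e .
\end{equation}
The exponent $(1+s)/(1+\frac2p)$ lies in $(0,1)$, as required.
We get
\begin{gather*}
\|v_0-\phi\|_{B^s_{p,1}}\lec AN^sM^{-2/p}+KAM^{s-2/p}=\e+K\e(M/N)^s\lec\e,\\
\|(v-U)(T_N)\|_{B^s_{p,\infty}}\gec\frac{KAM^{-2}}{N^{-s}M^{-2/p'}}=K\e=\e^{-1}.
\end{gather*}

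\underline{Case 2}: $s<0$.

Take $a=e^{-\tau}\sin X$, $\psi(0)=\cos X$ and $\theta=i$.
Then $\re\int\psi(\tau)\overline\theta\,dX=\pi\tau+O(\tau^2)$, and we again fix a small $\tau_0$.
Define $M$ by $N=M^{1+2/p-s}$, so that $AM^{s-2/p}=1$.
For any fixed $K$,
\begin{gather*}
\|v_0-\phi\|_{B^s_{p,1}}\lec KAN^sM^{-2/p}=K(N/M)^s\to0,\\
\|(v-U)(T_N)\|_{B^s_{p,\infty}}\gec\frac{KAM^{-2}}{M^{-s-2/p'}}=K .
\end{gather*}

Both $B^s_{p,q}$ and $H^{s,p}$ lie between $B^s_{p,1}$ and $B^s_{p,\infty}$.
Cases 1 and 2 therefore prove (i) and (ii) for $s\neq0$.

\underline{Case 3}: $s=0$, $p<\infty$, $(p,q)\neq(2,2)$.

Given $\Gamma\ge1$, take $(a,\psi)$, $\tau_0$ and $\theta$ from Lemma~\ref{lem:zero}.
Let $K:=1+\|a(0)\|_{B^0_{p,q}(\T)}$ and $\e:=K^{-1}\Gamma^{-1/2}$, and define $M$ by \eqref{defM} with $s=0$.
Then
\[
\|v_0-\phi\|_{B^0_{p,q}}\lec\e\|a(0)\|_{B^0_{p,q}(\T)}+K\e\lec\Gamma^{-\frac12},\quad
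\|(v-U)(T_N)\|_{B^0_{p,q}}\gec K\e\Gamma=\Gamma^{\frac12}.
\]
Since $\Gamma$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:loss}}\label{sec:loss}

For a weak solution $v$ we write $\vl:=e^{t\Delta}v_0$.
We begin with the comparison of vertical velocities announced in Section~\ref{sec:strategy}.

\begin{lem}\label{lem:w}
There are $\rho_0\in(0,1)$ and $C>0$ with the following property.
If $v$ is a weak solution and
\[
T^{\frac12}+\|\nabla v\|_{L^2_TL^2}+\|\nabla\vl\|_{L^2_TL^2}+\|v\|_{L^4_{T,x}L^2_z}\le\rho\le\rho_0,
\]
then
\[
\|w[v]-w[\vl]\|_{Z_T}\le\frac{C}{|\log\rho|}\|w[\vl]\|_{Z_T}+C\rho^2|\log\rho| .
\]
\end{lem}

\begin{proof}
Write $w=w[v]$ and $\tilde w=w-w[\vl]$.
For $k\neq0$, all fields $\varphi(t,x)\cos kz$ are admissible in \eqref{weak}.
By parity, $v_k$ therefore satisfies the equation without pressure
\[
(\p_t+k^2-\Delta_h)v_k=-\dv(v\otimes v)_k-ik(wv)_k-f_0v_k^\perp .
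\]
Applying $\frac ik\dv$, we find that $\tilde w_k$ is a distributional solution, with zero initial value, of
\begin{equation}\label{eqw}
(\p_t+k^2-\Delta_h)\tilde w_k=-\frac ik\dv\dv(v\otimes v)_k+\dv\Big((wv)_k-\frac{if_0}{k}v_k^\perp\Big).
\end{equation}

Given a smooth function $g$ on $[0,T]\times\T^2$, let $\vartheta$ solve $(-\p_t+k^2-\Delta_h)\vartheta=g$ with $\vartheta(T)=0$.
Multiplying by $-\Delta_h\overline\vartheta$ and using Ladyzhenskaya's inequality on $\T^2$, we get, uniformly in $k$ and $T$,
\[
\|\nabla_h\vartheta\|_{L^4_{T,x}}\lec\|\nabla_h\vartheta\|_{L^\infty_TL^2_x}+\|\nabla_h^2\vartheta\|_{L^2_{T,x}}\lec\|g\|_{L^2_{T,x}} .
\]
Testing \eqref{eqw} with $\vartheta$ then gives
\begin{align*}
\|\tilde w_k\|_{L^2_{T,x}}&\lec\frac1{|k|}\Big(\|(v\otimes v)_k\|_{L^2_{T,x}}+\|v_k\|_{L^{4/3}_{T,x}}\Big)+\|(wv)_k\|_{L^{4/3}_{T,x}}\\
&\lec\frac{\rho^2}{|k|}+\|(wv)_k\|_{L^{4/3}_{T,x}} .
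\end{align*}
Here we used $|(v\otimes v)_k|\lec\|v\|_{L^2_z}^2$ and $\|v_k\|_{L^{4/3}_{T,x}}\lec T^{1/2}\|v\|_{L^4_{T,x}L^2_z}$.
By the inequalities of Minkowski and H\"older and by Parseval's identity,
\[
\Big(\sum_k\|(wv)_k\|_{L^{4/3}_{T,x}}^2\Big)^{\frac12}\lec\|wv\|_{L^{4/3}_{T,x}L^2_z}\le\|w\|_{L^2_{T,x}L^\infty_z}\|v\|_{L^4_{T,x}L^2_z}\le\rho\|w\|_{Z_T}.
\]
We sum these bounds over $0<|k|<\Lambda$, and use \eqref{wZ} for $|k|\ge\Lambda$.
For $\Lambda\ge2$ the result is
\[
\|\tilde w\|_{Z_T}\lec\rho^2\log\Lambda+\Lambda^{\frac12}\rho\big(\|w[\vl]\|_{Z_T}+\|\tilde w\|_{Z_T}\big)+\Lambda^{-\frac12}\rho .
\]
Choose $\Lambda=(\rho|\log\rho|)^{-2}$.
The norm $\|\tilde w\|_{Z_T}$ is finite by \eqref{wZ}, so it can be absorbed on the left when $\rho_0$ is small.
\end{proof}

\begin{prop}\label{prop:upper}
Let $0<s<1$ and $L>0$.
There are $N_0\ge2$ and $C$ such that every weak solution with $\|v_0\|_{H^s}\le L$ satisfies, for all real $N\ge N_0$ and $T=N^{-2}$,
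\begin{gather}
\sup_{0\le t\le T}\|v(t)-v_0\|+\|\nabla v\|_{L^2_TL^2}\le CN^{-\sigma_s},\label{up1}\\
\|w[v]-w[\vl]\|_{Z_T}\le CN^{-s}(\log N)^{-1}.\label{up2}
\end{gather}
\end{prop}

\begin{proof}
Constants may depend on $s$ and $L$.
In this proof $T$ ranges over $(0,N^{-2}]$.
Put $M:=N^{(1+s)/2}$.
Then
\begin{equation}\label{MN}
M^{-s}=N^{-\sigma_s},\qquad N^{-1}M^{2-s}=N^{s-\sigma_s},\qquad N^2\ge M^{3-s},
\end{equation}
the last because $(3-s)(1+s)\le4$.
Let $g\in\cH$ be the Fourier truncation of $v_0$ to $\{|\xi|\le M\}$.
Then $\|v_0-g\|\lec M^{-s}$ and $\|\nabla g\|\lec M^{1-s}$.
Bernstein's inequality, in three variables and in $x$ alone, gives
\[
\|g\|_{L^\infty}\lec M^{\frac32-s},\qquad\|\nabla g\|_{L^\infty}\lec M^{\frac52-s},\qquad\|\nabla g\|_{L^\infty_xL^2_z}\lec M^{2-s}.
\]

We apply Lemma~\ref{lem:rel} with the time-independent field $V=g$ and $\Pi=0$.
By these bounds and \eqref{wZ}, $\|R\|\lec M^{3-2s}$.
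Hence \eqref{MN} yields
\[
\eta\lec N^{-\sigma_s},\qquad\lambda\lec1,\qquad\kappa\lec N^{s-\sigma_s}.
\]
Also, $\|w[g]\|_{Z_T}\lec\|\nabla g\|_{L^2_TL^2}\lec N^{-1}M^{1-s}\le N^{-s}$.
So \eqref{rel2} becomes
\begin{equation}\label{boot0}
\|v-g\|_{E_T}\lec N^{-\sigma_s}\big(1+N^s\|w[v]\|_{Z_T}\big).
\end{equation}

Since $1-e^{-2T|\xi|^2}\lec(|\xi|/N)^{2s}$, we have $\|\nabla\vl\|_{L^2_TL^2}\lec N^{-s}$.
Thus $\|w[\vl]\|_{Z_T}\le C_0N^{-s}$ for some $C_0=C_0(s,L)>0$.
Suppose that
\begin{equation}\label{boot}
\|w[v]\|_{Z_T}\le2C_0N^{-s}.
\end{equation}
By \eqref{boot0}, both $\|v-g\|_{E_T}$ and $\|\nabla v\|_{L^2_TL^2}$ are $O(N^{-\sigma_s})$.
The inequalities of Minkowski and Ladyzhenskaya give $\|f\|_{L^4_xL^2_z}\lec\|f\|^{1/2}\|f\|_{H^1}^{1/2}$.
Applying this to $v-g$ and to $g$, we obtain
\[
\|v\|_{L^4_{T,x}L^2_z}\lec N^{-\sigma_s}+N^{-\frac12}M^{\frac{1-s}2}=N^{-\sigma_s}+N^{-\frac{1+s^2}4}.
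\]
For large $N$, Lemma~\ref{lem:w} therefore applies with $\rho=CN^{-\beta}$, where
\[
\beta:=\min\Big\{\sigma_s,\frac{1+s^2}4\Big\}>\frac s2 .
\]
It gives
\[
\|w[v]-w[\vl]\|_{Z_T}\lec N^{-s}(\log N)^{-1}+N^{-2\beta}\log N\lec N^{-s}(\log N)^{-1}.
\]
For $N\ge N_0(s,L)$ this improves the constant $2C_0$ in \eqref{boot} to $\frac32C_0$.
By dominated convergence, $T\mapsto\|w[v]\|_{Z_T}$ is continuous and vanishes at $T=0$.
Hence \eqref{boot} holds up to $T=N^{-2}$, and \eqref{up1} and \eqref{up2} follow.
\end{proof}

To measure the energy at horizontal frequency $N$, we introduce
\[
\delta_Nf:=f(x_1+\tfrac\pi N,x_2,z)-f(x,z),\qquad J_N(v):=N^2\int_0^{N^{-2}}\|\delta_Nv(t)\|^2\,dt .
\]

\begin{prop}\label{prop:lower}
Let $0<s<1$ and $\phi\in C^\infty\cap\cH$.
There are smooth solutions $v^N$, $N\in\mathbb N$, whose data are bounded in $H^s$ and converge to $\phi$ in $L^2$, such that
\[
\liminf_{N\to\infty}N^{2\sigma_s}J_N(v^N)>0 .
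\]
\end{prop}

\begin{proof}
We use the field $V=U+V^1+V^2$ of Lemma~\ref{lem:app} with $a=e^{-\tau}\sin X$, $\psi(0)=1$ and
\[
M=N^{\frac{1+s}2},\qquad K=N^{s-\sigma_s},\qquad T=N^{-2}.
\]
Then $A/M=N^{-s}$ and $KA/M=M^{-s}=N^{-\sigma_s}$.
For $l=0,1$ we have
\[
\|V^1(t)\|_{H^l}\lec N^{l-s},\qquad\|V^2(0)\|_{H^l}\lec M^{l-s}.
\]
So $V(0)$ is bounded in $H^s$ and tends to $\phi$ in $L^2$.
Let $v=v^N$ be the solution with datum $V(0)$.

We claim that
\begin{equation}\label{wclose}
\|w[v]-w[V]\|_{Z_T}=o(N^{-s}).
\end{equation}
By \eqref{up2} and \eqref{wZ}, it is enough to show that $\dv(\vl-V)$ is $o(N^{-s})$ in $L^2_TL^2$.
Write
\[
\vl-V=(e^{t\Delta}\phi-U)+(e^{t\Delta}V^1(0)-V^1)+(e^{t\Delta}V^2(0)-V^2).
\]
The first term contributes $O(N^{-1})$.
By the energy estimate for the heat equation and \eqref{heatV1}, the second contributes at most a constant times $\|(\p_t-\Delta)V^1\|_{L^1_TL^2}\lec M^{-1}$.
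Since $\dv V^2$ involves only an $x_2$-derivative, $\|\dv V^2(t)\|\lec KA=M^{1-s}$, and the third term contributes $O(N^{-1}M^{1-s})$.
All three are $o(N^{-s})$ because $N^s\ll M\ll N$.
This proves \eqref{wclose}.

Lemma~\ref{lem:app} gives $\eta=o(N^{-\sigma_s})$, $\lambda\lec M^{1-s}/N\le1$ and $\kappa\lec N^{s-\sigma_s}$.
Together with \eqref{rel2} and \eqref{wclose}, this shows that $\|v-V\|_{E_T}=o(N^{-\sigma_s})$.
The norms $\|\delta_NU\|$ and $\|V^1\|$ are also $o(N^{-\sigma_s})$.
A shift by $\pi/N$ changes $\chi(Mx,z)$ by $O(M/N)$.
In view of \eqref{V2h}, we have uniformly on $[0,T]$
\[
\big\|\delta_Nv(t)-KA\,h\big[\psi(N^2t,\cdot+\pi)-\psi(N^2t)\big]\big\|=o(N^{-\sigma_s}).
\]
By \eqref{avg} and dominated convergence,
\[
N^{2\sigma_s}J_N(v)\to c_0\int_0^1\!\!\int_\T|\psi(\tau,X+\pi)-\psi(\tau,X)|^2\,dX\,d\tau .
\]
The limit is positive by \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
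(i) For $T\ge N_0^{-2}$ both bounds follow from \eqref{energy}.
Let $T=N^{-2}$ with $N\ge N_0$.
The first bound is \eqref{up1}.
Splitting $v(t)$ at the frequency $N$, we find
\[
\|v(t)\|_{H^{\sigma_s}}\lec\|v_0\|_{H^{\sigma_s}}+N^{\sigma_s}\|v(t)-v_0\|+N^{\sigma_s-1}\|\nabla v(t)\| .
\]
We square, average over $(0,T)$ and use \eqref{up1} again.
This gives the second bound.

(ii) For $n\in\mathbb N$, consider the set of $v_0\in H^s\cap\cH$ with the following property: for some integer $N\ge n$, every weak solution with datum $v_0$ satisfies
\begin{equation}\label{On}
J_N(v)>N^{-2\sigma_s-1/n}.
\end{equation}
Let $\mathcal O_n$ be the interior of this set in $H^s\cap\cH$.
We show that $\mathcal O_n$ is dense.
Let $\phi\in C^\infty\cap\cH$, and choose $s'\in(s,1)$ with $2\sigma_{s'}<2\sigma_s+\frac1n$.
Proposition~\ref{prop:lower} with exponent $s'$ provides smooth solutions $v^N$ that satisfy \eqref{On} for large $N$.
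By interpolation, $v^N(0)\to\phi$ in $H^s$.
For each such $N$, apply \eqref{rel1} with $V=v^N$ and $R=0$.
It shows that \eqref{On} persists for all weak solutions whose data are close enough to $v^N(0)$ in $L^2$.
Thus $v^N(0)\in\mathcal O_n$ for large $N$.
Since smooth fields are dense in $H^s\cap\cH$, so is $\mathcal O_n$.

By Baire's theorem, $\mathcal G:=\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set.
Every weak solution with $v_0\in\mathcal G$ satisfies $\limsup_{N\to\infty}N^{2\sigma}J_N(v)=\infty$ for all $\sigma>\sigma_s$.
It suffices to treat $\sigma\in(\sigma_s,s]$.
For such $\sigma$ and $T=N^{-2}$, we use $\|\delta_Nf\|\lec N^{-\alpha}\|f\|_{\dot H^\alpha}$ with $\alpha=s,1,\sigma$ and obtain
\begin{gather*}
J_N(v)\lec\sup_{0\le t\le T}\|v(t)-v_0\|^2+N^{-2s}\|v_0\|_{H^s}^2,\\
J_N(v)\lec\int_0^T\|\nabla v\|^2\,dt,\qquad
J_N(v)\lec\frac{N^{-2\sigma}}{T}\int_0^T\|v\|_{H^\sigma}^2\,dt .
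\end{gather*}
Multiplying by $N^{2\sigma}=T^{-\sigma}$ gives the three assertions.
\end{proof}

\appendix
\section{Norm inflation under other boundary conditions}\label{sec:bc}

Let $\Omega=G\times(0,\pi)$, where $G\subset\R^2$ is a nonempty bounded open set, and let $B^s_{p,q}(\Omega)$ carry the restriction norm from $\R^3$.
We call $v\in C_w([0,T];L^2(\Omega))\cap L^2_TH^1(\Omega)$ an \emph{interior energy solution} if it satisfies \eqref{energy}, and satisfies \eqref{weak} for all $\varphi=\p_z\Psi$ with $\Psi\in C_c^\infty([0,T]\times\Omega;\R^2)$.
The integrals are now over $\Omega$, and $w[v]$ is defined as before.
This class contains the unforced strong solutions under the usual no-slip, stress-free or laterally periodic conditions, such as those in \cite{CT07,KZ07,HK16,GGHHK20}.

\begin{prop}\label{prop:bc}
Let $s,p,q$ be as in Theorem~\ref{thm:NI}~(i), and let $\delta>0$.
There are $T\in(0,\delta)$ and $v_0\in C_c^\infty(\Omega;\R^2)$, with zero vertical mean and $\|v_0\|_{B^s_{p,q}(\R^3)}<\delta$, such that every interior energy solution with datum $v_0$ satisfies $\|v(T)\|_{B^s_{p,q}(\Omega)}>\delta^{-1}$.
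\end{prop}

\begin{proof}
We may assume that $0\in G$.
Take $U=0$, and define $V^1$, $V^2$ and $h[\theta]$ as in Section~\ref{sec:NI}, but extend them by zero.
For large $M$ they have compact support in $\Omega$.
By \eqref{V12}, $V=V^1+V^2$ is an admissible test function.
The proof of \eqref{rel1} with $\Pi=0$ used only \eqref{energy}, \eqref{weak} with $\varphi=V$, the identity $\ip{V}{u\cdot\nabla V}=0$, and the first bound in \eqref{wZ}.
All of these hold in $\Omega$ on $[0,T]$, where $T=\tau_0N^{-2}$.
Hence \eqref{limit} holds, uniformly over interior energy solutions, with $c_0/2$ in place of $c_0$.

The proof of Lemma~\ref{lem:besov} works without change on $\R^3$.
Since $h[\theta]\in C_c^\infty(\Omega)$, pairing it with an arbitrary extension of $f$ gives
\[
|\ip{f}{h[\theta]}|\lec\|f\|_{B^s_{p,q}(\Omega)}\|h[\theta]\|_{B^{-s}_{p',q'}(\R^3)} .
\]
The choices of parameters in Cases 1--3 of the proof of Theorem~\ref{thm:NI} now give the result.
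\end{proof}

\begin{thebibliography}{00}
\bibitem{ALT25} E.~Abdo, Q.~Lin, and C.~Tan, \emph{Well-posedness and ill-posedness of the primitive equations with fractional horizontal dissipation}, preprint. \texttt{arXiv:2508.12883}
\bibitem{Ag23} A.~Agresti, \emph{The primitive equations with rough transport noise: Global well-posedness and regularity}, preprint. \texttt{arXiv:2310.01193}
\bibitem{BT10} C.~Bardos and E.S.~Titi, \emph{Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 185--197.
\bibitem{Ba18} T.~Barker, \emph{Uniqueness results for weak Leray--Hopf solutions of the Navier--Stokes system with initial values in critical spaces}, J. Math. Fluid Mech. \textbf{20} (2018), 133--160.
\bibitem{BT06} I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.
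\bibitem{BP08} J.~Bourgain and N.~Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.
\bibitem{BMT23} D.W.~Boutros, S.~Markfelder, and E.S.~Titi, \emph{Nonuniqueness of generalised weak solutions to the primitive and Prandtl equations}. \texttt{arXiv:2305.14505}
\bibitem{CT07} C.~Cao and E.S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. (2) \textbf{166} (2007), 245--267.
\bibitem{FK64} H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.
\bibitem{GGHHK20} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, and T.~Kashiwabara, \emph{Analyticity of solutions to the primitive equations}, Math. Nachr. \textbf{293} (2020). \texttt{arXiv:1710.04860}
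\bibitem{GGHHK21} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, and T.~Kashiwabara, \emph{The primitive equations in the scaling invariant space $L^\infty(L^1)$}, J. Evol. Equ. \textbf{21} (2021). \texttt{arXiv:1710.04434}
\bibitem{GMR01} F.~Guill\'en-Gonz\'alez, N.~Masmoudi, and M.A.~Rodr\'iguez-Bellido, \emph{Anisotropic estimates and strong solutions of the primitive equations}, Differential Integral Equations \textbf{14} (2001), 1381--1408.
\bibitem{HK16} M.~Hieber and T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.
\bibitem{ILT21} S.~Ibrahim, Q.~Lin, and E.S.~Titi, \emph{Finite-time blowup and ill-posedness in Sobolev spaces of the inviscid primitive equations with rotation}, J. Differential Equations \textbf{286} (2021), 557--577.
\bibitem{IO15} T.~Iwabuchi and T.~Ogawa, \emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2613--2630.
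\bibitem{Ki19} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{18} (2019), 1375--1402.
\bibitem{Ko06} G.M.~Kobelkov, \emph{Existence of a solution `in the large' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.
\bibitem{KZ07} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.
\bibitem{LLTW26} J.~Li, L.~Liu, E.S.~Titi, and D.~Wang, \emph{The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions}, preprint. \texttt{arXiv:2612.48869}
\bibitem{LT17} J.~Li and E.S.~Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data}, SIAM J. Math. Anal. \textbf{49} (2017), 1--28.
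\bibitem{LTW92} J.-L.~Lions, R.~Temam, and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.
\bibitem{Lu25} X.~Luo, \emph{Sharp norm inflation for 3D Navier--Stokes equations in supercritical spaces}, preprint. \texttt{arXiv:2504.08288}
\bibitem{NU26} \emph{Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations}, preprint. \texttt{arXiv:2612.43105}
\bibitem{Oh17} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. \textbf{60} (2017), 259--277.
\bibitem{PW05} M.~Petcu and D.~Wirosoetisno, \emph{Sobolev and Gevrey regularity results for the primitive equations in three space dimensions}, Appl. Anal. \textbf{84} (2005), 769--788.
\bibitem{Re09} M.~Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 877--886.
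\bibitem{ST20} C.~Sun and N.~Tzvetkov, \emph{Concerning the pathological set in the context of probabilistic well-posedness}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 989--999.
\bibitem{SC15} J.~Sun and S.~Cui, \emph{Sharp well-posedness and ill-posedness in Fourier--Besov spaces for the viscous primitive equations of geophysics}. \texttt{arXiv:1510.07134}
\end{thebibliography}

\end{document}
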